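\documentclass[a4paper,leqno]{amsart}
\usepackage[margin=30truemm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate]{font=\normalfont}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\defn}[1]{\textsl{#1}}
\newcommand{\sd}{\mathbin{\triangle}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\pdim}{pdim}
\DeclareMathOperator{\idim}{idim}
\DeclareMathOperator{\domdim}{domdim}
\DeclareMathOperator{\id}{id}

\title[Classification theorems for distance algebras]{Short proofs of the classification theorems for distance algebras of finite graphs}
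\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chan and Xing classified the finite connected graphs whose distance algebra is representation-finite, multiserial, biserial, or self-injective, and the finite modular lattices whose distance algebra is Iwanaga--Gorenstein or Auslander--Gorenstein. We give short proofs of these classifications. The hardest implication, that distributive lattices have Iwanaga--Gorenstein distance algebras, was the subject of a separate paper. We obtain it from a Taylor-type resolution that is contracted by adjoining a single index. The converse follows from one Euler characteristic, and the Auslander--Gorenstein case from one distance condition on pairs of vertices.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The distance algebra $\Sigma_G$ of a finite connected graph $G$ comes from the work of Asao and Ivanov \cite{AI24}, where it is used to compute magnitude (co)homology. Chan and Xing \cite{CX26a} matched several properties of $\Sigma_G$ with properties of $G$ in three classification theorems. For one implication of the third they rely on a second paper \cite{CX26b}. In this note we prove all three theorems, that implication included, without assuming any result of either paper.

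The first theorem is about representation type. Let $A_n$ be the path and $C_n$ the cycle with $n$ vertices.

\begin{thm}\label{thm:A}\textnormal{(\cite[Theorem~1.1]{CX26a}; see Section~\ref{sec:biserial})}
The following hold for a finite connected graph $G$.
\begin{enumerate}
\item $\Sigma_G$ is representation-finite if and only if $G$ is a path.
\item $\Sigma_G$ is multiserial if and only if it is special multiserial, if and only if $G$ is a path, a cycle, or a complete graph minus a matching.
\item $\Sigma_G$ is biserial if and only if it is special biserial, if and only if $G$ is a path or a cycle.
\item $\Sigma_{C_n}$ is domestic for $n=3,4$. For $n\geq5$ it is tame and not of polynomial growth.
\end{enumerate}
\end{thm}

The translation of (2) and (3) into local conditions on $G$ is done as in \cite{CX26a}. We shorten the graph theory in (2) by adding one vertex at a time. In (1), we replace a computation with block matrices by a reduction to triples of flags.

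The second theorem involves the tiled order $\Lambda_G$, recalled in Section~\ref{sec:self-inj}.

\begin{thm}\label{thm:B}\textnormal{(\cite[Theorem~1.2]{CX26a}; see Section~\ref{sec:self-inj})}
For a finite connected graph $G$, the following are equivalent.
\begin{enumerate}
\item $G$ is interval-antipodal.
\item $\Lambda_G$ is $1$-Iwanaga--Gorenstein.
\item $\Sigma_G$ is self-injective.
\end{enumerate}
\end{thm}

Here it is enough to compare one indecomposable projective with the dual of another, so neither socles nor change of rings are needed.

The main simplification concerns the third theorem. For a finite lattice $L$, let $\Sigma_L$ be the distance algebra of its Hasse graph. For a finite poset $P$, let $\mathcal J(P)$ be its lattice of order ideals.

\begin{thm}\label{thm:C}\textnormal{(\cite[Theorem~1.3]{CX26a}, \cite{CX26b}; see Section~\ref{sec:hom})}
Let $L$ be a finite modular lattice. Then $\Sigma_L$ is Iwanaga--Gorenstein if and only if $L$ is distributive. Furthermore, the following are equivalent.
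\begin{enumerate}
\item $\Sigma_L$ is Auslander--Gorenstein.
\item $\domdim\Sigma_L\geq1$.
\item $L$ is isomorphic to a finite direct product of chains.
\end{enumerate}
If $L\cong\mathcal J(P)$, they are also equivalent to
\begin{itemize}
\item[\rm(3$'$)] each connected component of $P$ is a chain.
\end{itemize}
\end{thm}

In \cite{CX26b}, the injective module at $X\in\mathcal J(P)$ is resolved by means of the order complex of the poset $\{X\sd Z\mid Z\in\mathcal J(P)\}$, and exactness requires a further key lemma. We keep this poset, but index the resolution by the \emph{subsets of its set of maximal elements}. At each vertex, the resulting complex is the weight-preserving part of the chain complex of a simplex, and the usual contraction of a simplex proves that it is exact (Proposition~\ref{prop:taylor}). The same proposition gives the resolutions for paths and punctured hypercubes, which are treated separately in \cite{CX26a}. We do not reprove the finer results of \cite{CX26b}, such as the description of the minimal resolutions.

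Complexes of this shape go back to Taylor \cite{Tay66}. The closest precedents are the antichain resolutions of Iyama and Marczinzik over incidence algebras \cite[Theorem~2.2]{IM22}, and their adaptation in \cite[Subsection~7.5]{CX26a} to one injective module over a punctured distributive lattice, where the same kind of contraction is used. Our observation is that such a complex resolves \emph{every} indecomposable injective $\Sigma_{\mathcal J(P)}$-module.

For a non-distributive lattice we project onto an interval of length two, as in \cite[Subsection~7.4]{CX26a}. A numerical obstruction then takes the place of corner algebras and of the homological study of self-centered graphs. The proof of (2)$\Rightarrow$(3) uses no central elements, boundary vertices, or factorization of lattices.

\medskip
\noindent\textbf{Organization of the paper.}
Section~\ref{sec:prelim} fixes notation and finds the projective-injective modules. Sections~\ref{sec:biserial}, \ref{sec:self-inj} and~\ref{sec:hom} prove Theorems~\ref{thm:A}, \ref{thm:B} and~\ref{thm:C}, respectively. They can be read independently of each other.

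\medskip
\noindent\textbf{Conventions and notation.}
We work over an arbitrary field $\Bbbk$, with finitely generated right modules unless stated otherwise, and put $D=\Hom_\Bbbk(-,\Bbbk)$. Graphs are finite, simple and connected. As is customary, tameness and growth in Theorem~\ref{thm:A}(4) refer to an algebraically closed field. The count of bands that proves (4) is valid over every field.

\section{Preliminaries}\label{sec:prelim}

\subsection{Distance algebras of graphs}

Let $G$ be a graph with vertex set $V$ and distance $d$. The \defn{interval} between $x$ and $z$ is
\[
I(x,z):=\{y\in V\mid d(x,y)+d(y,z)=d(x,z)\}.
\]
The \defn{distance algebra} $\Sigma=\Sigma_G$ has a basis $\{b_{xy}\mid x,y\in V\}$. We have $b_{xy}b_{yz}=b_{xz}$ if $y\in I(x,z)$, and all other products of basis elements vanish. Equivalently, $\Sigma$ is the path algebra of the double quiver $Q_G$, with the paths that are not shortest set to zero and with parallel shortest paths identified. Setting $\deg b_{xy}=d(x,y)$ grades $\Sigma$, and $\rad\Sigma$ is the part of positive degree.

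Put $e_x=b_{xx}$, $P_x=e_x\Sigma$ and $I_y=D(\Sigma e_y)$. Let $\xi_z\in I_y$, of degree $-d(z,y)$, be dual to $b_{zy}$. Then $P_xe_z=\Bbbk b_{xz}$ and $I_ye_z=\Bbbk\xi_z$, and in $I_y$ we have
\begin{equation}\label{eq:action}
\xi_xb_{xz}=\begin{cases}\xi_z,&z\in I(x,y),\\0,&\text{otherwise.}\end{cases}
\end{equation}

Call $y$ an \defn{antipode} of $x$ if $I(x,y)=V$, that is, if the function $d(x,-)+d(y,-)$ is constant. This relation is symmetric. An antipode of $x$ is the only vertex farthest from $x$, so it is unique. The graph $G$ is \defn{interval-antipodal} if every vertex has an antipode.

\begin{lem}\label{lem:antipode}
We have $P_x\cong I_y$ if and only if $y$ is an antipode of $x$. Hence $P_x$ is injective if and only if $x$ has an antipode.
\end{lem}

\begin{proof}
The space $\Hom_\Sigma(P_x,I_y)\cong I_ye_x$ is spanned by the map $b_{xz}\mapsto\xi_xb_{xz}$. By \eqref{eq:action}, this map is bijective exactly when $I(x,y)=V$.
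\end{proof}

\subsection{Homological dimensions}

A noetherian ring is \defn{Iwanaga--Gorenstein} if its injective dimension over itself is finite on both sides, and \defn{$1$-Iwanaga--Gorenstein} if both dimensions equal $1$. Since $b_{xy}\mapsto b_{yx}$ is an anti-automorphism of $\Sigma$, both self-injective dimensions of $\Sigma$ are equal to
\begin{equation}\label{eq:idim}
\idim\Sigma=\pdim D\Sigma=\max_{x\in V}\pdim I_x.
\end{equation}
Let $0\to\Sigma\to E^0\to E^1\to\cdots$ be the minimal injective coresolution. The \defn{dominant dimension} $\domdim\Sigma$ is the least $k$ for which $E^k$ is not projective, or $\infty$ if there is none. The algebra $\Sigma$ is \defn{Auslander--Gorenstein} if it is Iwanaga--Gorenstein and $\pdim E^k\leq k$ for all $k$.

\section{Biseriality and representation-finiteness}\label{sec:biserial}

An algebra is \defn{multiserial} if the radical of each indecomposable projective left or right module is a sum of uniserial submodules, any two of which meet in a simple module or zero. It is \defn{biserial} if two such submodules always suffice. A bound quiver algebra is \defn{special multiserial} if, for each arrow $\alpha$, at most one arrow $\beta$ has $\alpha\beta\neq0$ and at most one arrow $\gamma$ has $\gamma\alpha\neq0$. It is \defn{special biserial} if, in addition, at most two arrows start and at most two arrows end at each vertex. Special multiserial algebras are multiserial \cite{GS16}, and special biserial algebras are biserial \cite{SW83}.

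\subsection{Multiserial and biserial algebras}

Consider the following condition on $G$.
\begin{itemize}
\item[$(*)$] No vertex has three distinct neighbors of which one is adjacent to neither of the other two.
\end{itemize}

\begin{lem}\label{lem:graph}
A graph satisfies $(*)$ if and only if it is a path, a cycle, or a complete graph minus a matching.
\end{lem}

\begin{proof}
The listed graphs clearly satisfy $(*)$. Conversely, assume $(*)$. If all valencies are at most $2$, then $G$ is a path or a cycle, so let $y$ have valency at least $3$. Call $W\subseteq V$ \defn{dense} if each vertex of $W$ is adjacent to all but at most one of the other vertices of $W$. We must show that $V$ is dense. By $(*)$, the set consisting of $y$ and its neighbors is dense. As $G$ is connected, it suffices to show that if $W$ is dense, $|W|\geq4$, and $v\notin W$ is adjacent to some $a\in W$, then $W\cup\{v\}$ is dense.

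Let $B$ be the set of vertices of $W$ not adjacent to $v$. By $(*)$, the vertex $a$ is adjacent to at most one vertex of $B$. By density, it is non-adjacent to at most one. So $|B|\leq2$, and $v$ has at least two neighbors in $W$. Suppose that $b\in B$ is not adjacent to some $b'\in W\setminus\{b\}$. Choose a neighbor $c\in W\setminus\{b'\}$ of $v$. By density, $c$ is adjacent to $b$ and $b'$, and its neighbors $b,b',v$ violate $(*)$. Hence each vertex of $B$ is adjacent to all other vertices of $W$, and in particular to $a$. Thus $|B|\leq1$, and $W\cup\{v\}$ is dense.
\end{proof}

\begin{rmk}
Condition $(*)$ forbids an induced claw and an induced paw, so the lemma also follows from Olariu's description of paw-free graphs \cite{Ola88}. Enlarging a complete multipartite subgraph is a familiar method for such statements; compare \cite[2.1]{CPST12}.
\end{rmk}

\begin{proof}[Proof of Theorem~\ref{thm:A}\textup{(2)} and \textup{(3)}]
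For neighbors $x,z$ of $y$, we have $b_{xy}b_{yz}\neq0$ exactly when $x$ and $z$ are distinct and non-adjacent. So $(*)$ implies that $\Sigma$ is special multiserial, and hence multiserial. Conversely, let $\Sigma$ be multiserial and let $x,y$ be adjacent. Since $(\rad P_x)e_y=\Bbbk b_{xy}$, some uniserial submodule of $\rad P_x$ contains $b_{xy}$. Then $b_{xy}\Sigma$ is uniserial, so its second radical layer has dimension at most $1$. That is, $b_{xy}b_{yz}\neq0$ for at most one neighbor $z$ of $y$, which is $(*)$. Now (2) follows from Lemma~\ref{lem:graph}.

If $\Sigma$ is biserial, then the valency of $x$, which equals $\dim(\rad P_x/\rad^2P_x)$, is at most $2$. So $G$ is a path or a cycle. For these graphs $\Sigma$ is special biserial by (2), and hence biserial.
\end{proof}

\subsection{Representation type}

We use the classification of modules over a string algebra \cite{BR87}, with bands taken up to rotation and inversion. A string algebra is representation-finite if and only if it has no band. Over an algebraically closed field it is tame, and the number $\mu(\ell)$ of one-parameter families of indecomposables of dimension $\ell$ is the number of bands whose length divides $\ell$. Recall that \defn{domestic} means that $\mu$ is bounded, and \defn{of polynomial growth} that $\mu$ is bounded by a polynomial.

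A \defn{backtrack} is a path $x\to y\to x$. For $n\geq3$ and $r\geq1$, let $B(n,r)$ be the string algebra given by $Q_{C_n}$ modulo all backtracks and all paths of length $r+1$. A string cannot cross an edge and immediately cross it back, since its two letters would cancel or form a relation. So, up to inversion, a band of $B(n,r)$ is a primitive closed clockwise walk whose steps carry signs $+$ (direct letter) or $-$ (inverse letter), with no $r+1$ cyclically consecutive equal signs. For $r=1$ the signs alternate. Hence $B(n,1)$ has one band if $n$ is odd, and two if $n$ is even.

\begin{proof}[Proof of Theorem~\ref{thm:A}\textup{(4)}]
Put $r=\lfloor(n-1)/2\rfloor$. If $n$ is odd, then $\Sigma_{C_n}=B(n,r)$. If $n$ is even, then $\Sigma_{C_n}$ is self-injective by Lemma~\ref{lem:antipode}, and its quotient by the socle is $B(n,r)$. In both cases, every non-projective indecomposable $\Sigma_{C_n}$-module is a $B(n,r)$-module. For $n=3,4$ we have $r=1$, so $\Sigma_{C_n}$ is domestic.

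For $n\geq5$ we have $r\geq2$. Concatenate $k$ sign sequences, each equal to $({+}{-})^n$ or $({+}{+}{-}{-})({+}{-})^{n-2}$, starting from a fixed vertex. This gives $2^k$ closed walks of length $2nk$, each a power of a band. A band of length at most $2nk$ has at most $2nk$ rotations, so it accounts for at most $2nk$ of these walks. Therefore $\mu(2nk)\geq2^k/(2nk)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}\textup{(1)}]
If $G$ is a tree, then every path without a backtrack is the unique shortest path between its ends, so the backtracks generate the relations of $\Sigma$. In particular, $\Sigma_{A_n}$ is a string algebra whose strings never turn back. It has no band, so it is representation-finite. If $G$ contains a cycle of length $n$, then $B(n,1)$ is a quotient of $\Sigma/\rad^2\Sigma$, so $\Sigma$ is representation-infinite.

It remains to treat a tree with a vertex $c$ that has three distinct neighbors $1,2,3$. By a \defn{triple of flags} we mean a finite-dimensional space $W$ with subspaces $U_i\subseteq U_i'$ for $i=1,2,3$. Each $\Sigma$-module $N$ gives a triple $F(N)$: take $W=Ne_c$, let $U_i$ be the image of the arrow $i\to c$, and let $U_i'$ be the kernel of the arrow $c\to i$. The functor $F$ is additive, and every triple lies in its essential image. Indeed, place $W$ at $c$, place $U_i\oplus W/U_i'$ at $i$, and place $0$ elsewhere. Let $i\to c$ act by $(u,\bar w)\mapsto u$, and $c\to i$ by $w\mapsto(0,\bar w)$. Then all backtracks act as zero.

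If $\Sigma$ were representation-finite, the Krull--Schmidt theorem would therefore leave only finitely many indecomposable triples. But triples are the representations with injective maps of the quiver $\widetilde E_6$ oriented towards its center. An indecomposable representation of this quiver either has injective maps or is one of the finitely many supported on a single arm. Since $\widetilde E_6$ is not Dynkin, Gabriel's theorem \cite[Section~VIII.5]{ARS95} gives infinitely many indecomposable triples, a contradiction.
\end{proof}

The explicit modules used for this step in \cite[Section~5]{CX26a} are the ones obtained from a particular family of triples.

\section{Self-injectivity}\label{sec:self-inj}

Let $R=\Bbbk[[t]]$ and $K=\Bbbk((t))$. The \defn{tiled order} of $G$ is
\[
\Lambda=\Lambda_G:=\bigl(t^{d(x,y)}R\bigr)_{x,y\in V}\subseteq M_V(K).
\]
We write $e_x$ also for its diagonal matrix units, and $(-)^*$ for $\Hom_R(-,R)$. The argument below for $\Lambda$ is the classical one for Gorenstein orders; see \cite{DKR67} and \cite[Section~2.3]{IL26}.

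\begin{proof}[Proof of Theorem~\ref{thm:B}]
(1)$\Leftrightarrow$(3): This is Lemma~\ref{lem:antipode}.

(1)$\Leftrightarrow$(2): Transposition is an anti-automorphism of $\Lambda$, so it suffices to consider one side. There is an exact sequence of left modules
\[
0\longrightarrow\Lambda\longrightarrow M_V(K)\longrightarrow\Hom_R(\Lambda^*,K/R)\longrightarrow0.
\]
The middle term is injective, since $M_V(K)=K\otimes_R\Lambda$ is semisimple and flat over $\Lambda$. The first term is not injective, since it is not divisible by $t$. As $K/R$ is an injective cogenerator over $R$, the last term is injective if and only if the right module $\Lambda^*$ is flat, that is, projective. So (2) says that each $(\Lambda e_y)^*$ is projective. By the Krull--Schmidt theorem, this means that each $(\Lambda e_y)^*$ is isomorphic to some $e_x\Lambda$.

Inside the simple $M_V(K)$-module $K^V$ we have
\[
(\Lambda e_y)^*=\bigl(t^{-d(z,y)}R\bigr)_{z\in V},\qquad e_x\Lambda=\bigl(t^{d(x,z)}R\bigr)_{z\in V}.
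\]
An isomorphism between these extends to $K^V$, so it is multiplication by a scalar. Hence one exists exactly when $d(x,-)+d(y,-)$ is constant, that is, when $x$ is an antipode of $y$.
\end{proof}

\section{Homological dimensions}\label{sec:hom}

\subsection{A resolution of injective modules}

Suppose that the vertices of $G$ are finite sets and that $d(Y,Z)=|Y\sd Z|$, where $\sd$ is the symmetric difference. Checking one element at a time, we see that
\begin{equation}\label{eq:between}
Y\in I(X,Z)\quad\Longleftrightarrow\quad X\cap Z\subseteq Y\subseteq X\cup Z.
\end{equation}

\begin{prop}\label{prop:taylor}
Suppose, in addition, that $V$ contains $\emptyset$ and is closed under intersections. Let $M_1,\ldots,M_m$ be the maximal members of $V$, and put $M_S=\bigcap_{i\in S}M_i$ for non-empty $S\subseteq\{1,\ldots,m\}$. Then there is an exact sequence
\[
0\longrightarrow\bigoplus_{|S|=m}P_{M_S}\longrightarrow\cdots\longrightarrow\bigoplus_{|S|=2}P_{M_S}\longrightarrow\bigoplus_{|S|=1}P_{M_S}\longrightarrow I_\emptyset\longrightarrow0.
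\]
\end{prop}

\begin{proof}
Put $T_S=P_{M_S}$ for $S\neq\emptyset$. Put $T_\emptyset=I_\emptyset$, and let $M_\emptyset$ be the union of all members of $V$. For $i\in S$, define a homomorphism $f_{S,i}\colon T_S\to T_{S\setminus\{i\}}$ by
\[
e_{M_S}\longmapsto\begin{cases}b_{M_{S\setminus\{i\}},M_S},&|S|\geq2,\\ \xi_{M_i},&S=\{i\}.\end{cases}
\]
Let $\partial$ act on $T_S$ as $\sum_{i\in S}\epsilon(S,i)f_{S,i}$, where $\epsilon(S,i)=(-1)^{|\{j\in S\mid j<i\}|}$. It suffices to show that $\partial$ makes $\bigoplus_ST_Se_Z$ an exact complex for each $Z\in V$.

Fix $Z$. The space $T_Se_Z$ has one basis vector $t_S$, namely $b_{M_S,Z}$, or $\xi_Z$ if $S=\emptyset$. Give $t_S$ the \defn{weight} $|M_S\cap Z|$. Removing an index from $S$ cannot decrease the weight. By \eqref{eq:between} and \eqref{eq:action},
\[
f_{S,i}(t_S)=\begin{cases}t_{S\setminus\{i\}},&M_{S\setminus\{i\}}\cap Z=M_S\cap Z,\\0,&\text{otherwise.}\end{cases}
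\]
Thus the differential $\delta(t_S)=\sum_{i\in S}\epsilon(S,i)t_{S\setminus\{i\}}$ of the augmented chain complex of a simplex is the sum of $\partial$, which preserves weights, and a map that strictly raises them.

Choose $k$ with $Z\subseteq M_k$. Let $h(t_S)=\epsilon(S\cup\{k\},k)\,t_{S\cup\{k\}}$ if $k\notin S$, and $h(t_S)=0$ otherwise. This is the usual contraction of the simplex to its vertex $k$, so $\delta^2=0$ and $\delta h+h\delta=\id$. Since $Z\subseteq M_k$, the map $h$ preserves weights. The weight-preserving parts of these two identities are $\partial^2=0$ and $\partial h+h\partial=\id$.
\end{proof}

\begin{eg}\label{eg:path}
Let $G=A_n$, with vertices $1,\ldots,n$, and fix $1<i<n$. Label each vertex by the set of edges between it and $i$. The maximal sets are the labels of $1$ and $n$, and they are disjoint. So we obtain an exact sequence
\[
0\longrightarrow P_i\longrightarrow P_1\oplus P_n\longrightarrow I_i\longrightarrow0.
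\]
Here $P_1$ and $P_n$ are injective, by Lemma~\ref{lem:antipode}.
\end{eg}

\begin{eg}
Let $V$ consist of the proper subsets of $\{1,\ldots,n\}$, where $n\geq2$. This is the punctured hypercube. Every vertex except $\emptyset$ has its complement as antipode, and $M_S$ is the complement of $S$. The sequence of Proposition~\ref{prop:taylor} therefore runs from $P_\emptyset$ to the non-projective module $I_\emptyset$ through $n-1$ projective-injective terms. No component of its maps is an isomorphism, so it is a minimal injective coresolution. Hence $\idim\Sigma=\domdim\Sigma=n-1$, as found in \cite[Subsection~7.5]{CX26a}.
\end{eg}

\subsection{The case of distributive lattices}

We use the following classical facts about finite lattices \cite{Gra03}. A distributive lattice is isomorphic to $\mathcal J(P)$ for some finite poset $P$. A modular lattice that is not distributive contains three distinct elements whose pairwise meets coincide and whose pairwise joins coincide. Finally, a modular lattice has a rank function $\rho$, which increases by $1$ along covers and satisfies
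\begin{equation}\label{eq:rank}
\rho(x)+\rho(y)=\rho(x\vee y)+\rho(x\wedge y).
\end{equation}

The distance in the Hasse graph of a modular lattice is given by the well-known formula
\begin{equation}\label{eq:dist}
d(x,y)=\rho(x\vee y)-\rho(x\wedge y).
\end{equation}
Indeed, a path through $x\wedge y$ gives ``$\leq$''. When $y$ moves up by a cover, \eqref{eq:rank} shows that one of $\rho(x\vee y)$ and $\rho(x\wedge y)$ increases by $1$ and the other is unchanged. So the right-hand side changes by $\pm1$ along each edge, which gives ``$\geq$''. In $\mathcal J(P)$, the formula reads $d(Y,Z)=|Y\sd Z|$.

\begin{cor}\label{cor:IG}
If $L$ is a finite distributive lattice, then $\Sigma_L$ is Iwanaga--Gorenstein.
\end{cor}

\begin{proof}
Let $L=\mathcal J(P)$ and fix $X\in L$. Following \cite{CX26b}, rename each vertex $Y$ as $X\sd Y$. This preserves the distance formula and turns $X$ into $\emptyset$. The new family is closed under intersections, because
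\[
(X\sd Y)\cap(X\sd Z)=X\sd\bigl((X\cap Y)\cup(X\cap Z)\cup(Y\cap Z)\bigr).
\]
So $\pdim I_X<\infty$ by Proposition~\ref{prop:taylor}, and \eqref{eq:idim} applies.
\end{proof}

\begin{rmk}
The bound $\idim\Sigma_{\mathcal J(P)}\leq|P|-1$ for $P\neq\emptyset$, stated in \cite[Subsection~7.4]{CX26a}, also follows. Put $r=\max_Y|X\sd Y|$, the maximum being over $\mathcal J(P)$. Our resolution of $I_X$ is graded if the generator of $T_S$ has degree $-|M_S|\in[-r,0]$. The minimal graded resolution is a direct summand of it, and its least generator degree increases strictly at each step. Hence $\pdim I_X\leq r$. If $r=|P|$, then $P\setminus X$ is an antipode of $X$, and $I_X$ is projective.
\end{rmk}

\subsection{The case of modular lattices}

Both obstructions for a non-distributive lattice come from the next lemma. Its first part is classical, and the projection in the second part is the one used in \cite[Subsection~7.4]{CX26a}.

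\begin{lem}\label{lem:diamond}
Let $L$ be a finite modular lattice that is not distributive.
\begin{enumerate}
\item $L$ has an interval $[a,b]=\{a,b,m_1,\ldots,m_n\}$ of length two with $n\geq3$.
\item For each $y\in L$, the values of $d(y,-)$ at $(a,b;m_1,\ldots,m_n)$ are
\[
(0,2;1,\ldots,1),\qquad(2,0;1,\ldots,1),\qquad\text{or}\qquad(1,1;0,2,\ldots,2),
\]
up to an additive constant and a permutation of the $m_i$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Take distinct $x,y,z$ with common pairwise meet $a$ and common pairwise join $c$. Shift $\rho$ so that $\rho(a)=0$. Choose $m\leq x$ covering $a$, and put $b=(m\vee y)\wedge(m\vee z)$. By \eqref{eq:rank}, the elements $m\vee y$, $m\vee z$ and $c$ have ranks $\rho(y)+1$, $\rho(z)+1$ and $\rho(y)+\rho(z)$. Applying \eqref{eq:rank} again, $b$ has rank $2$, while $b\wedge y=y\wedge(m\vee z)$ and $b\wedge z=z\wedge(m\vee y)$ have rank $1$. The elements $m$, $b\wedge y$, $b\wedge z$ of $[a,b]$ are distinct, since they lie below $x,y,z$, respectively.

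(2) Put $y'=y\wedge b$ and $p=y'\vee a\in[a,b]$. For $w\in[a,b]$ we have $y\wedge w=y'\wedge w$ and $y'\vee w=p\vee w$. So \eqref{eq:rank} and \eqref{eq:dist} give
\[
d(y,w)=\rho(y)+\rho(w)-2\rho(y'\wedge w)=\rho(y)-2\rho(y')+\rho(p)+d(p,w).
\]
The three patterns are the values of $d(p,-)$ for $p=a$, $p=b$ and $p=m_1$.
\end{proof}

\begin{prop}\label{prop:notIG}
If $L$ is a finite modular lattice that is not distributive, then $\Sigma_L$ is not Iwanaga--Gorenstein.
\end{prop}

\begin{proof}
Keep the notation of Lemma~\ref{lem:diamond}, and let $q$ be the real number $(n-1)^{-1/2}$. For a graded module $N$, put
\[
H_z(N)=\sum_jq^j\dim(N_je_z),\qquad\chi(N)=H_a(N)+H_b(N)-q\sum_{i=1}^nH_{m_i}(N).
\]
Then $\chi$ is additive on exact sequences, and a degree shift multiplies it by a power of $q$. We have $H_z(P_y)=q^{d(y,z)}$. So, by Lemma~\ref{lem:diamond}(2), $\chi(P_y)$ is a power of $q$ times
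\[
1+q^2-nq^2=0\qquad\text{or}\qquad2q-q\bigl(1+(n-1)q^2\bigr)=0.
\]
A minimal graded projective resolution is also a minimal projective resolution. Hence $\chi$ vanishes on every graded module of finite projective dimension. But $H_z(I_{m_1})=q^{-d(z,m_1)}$, so
\[
\chi(I_{m_1})=2q^{-1}-q\bigl(1+(n-1)q^{-2}\bigr)=q^{-1}(3-n-q^2)<0.
\]
Thus $\pdim I_{m_1}=\infty$.
\end{proof}

\begin{rmk}
The functional $\chi$ is a null vector, at this value of $q$, of the graded Cartan matrix $(q^{d(x,y)})$. This matrix is the one that defines the magnitude of a graph \cite{Lei19}. For the use of graded Cartan matrices in homological questions, see \cite{Wil83}.
\end{rmk}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
The first assertion is Corollary~\ref{cor:IG} together with Proposition~\ref{prop:notIG}. We close a cycle of implications between the remaining conditions.

(1)$\Rightarrow$(2): The Auslander condition for $k=0$ says that $E^0$ is projective.

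(2)$\Rightarrow$($L$ is distributive and (3$'$) holds): By (2), each $P_x$ embeds in a direct sum of injective modules of the form $P_u$. So each $b_{xy}$ has non-zero image under some map $P_x\to P_u$ with $P_u$ injective. Such a map is left multiplication by a scalar multiple of $b_{ux}$. In view of Lemma~\ref{lem:antipode}, we obtain:
\begin{equation}\label{eq:extend}
\text{for all $x,y\in L$, there is a vertex $u$ that has an antipode and satisfies $x\in I(u,y)$.}
\end{equation}

Suppose that $L$ is not distributive. Apply \eqref{eq:extend} to the elements $m_1,m_2$ of Lemma~\ref{lem:diamond}, and let $v$ be the antipode of $u$. Then $d(u,m_2)=d(u,m_1)+2$. By Lemma~\ref{lem:diamond}(2), the function $d(u,-)$ takes the values $0,2,2$ at $m_1,m_2,m_3$, up to a constant. Then $d(v,-)$ takes the values $2,0,0$ there, up to a constant, which the same lemma forbids.

So we may write $L=\mathcal J(P)$. Suppose that $p,p'$ are incomparable elements of one component of $P$. Apply \eqref{eq:extend} to the principal order ideals $X,Y$ generated by $p,p'$. We obtain an ideal $U$ with an antipode $U'$ such that $X\in I(U,Y)$. Both $\emptyset$ and $P$ lie in $I(U,U')$, so $U'=P\setminus U$ by \eqref{eq:between}. Thus $U$ and its complement are order ideals, and $U$ is a union of components of $P$. Again by \eqref{eq:between}, we have $U\cap Y\subseteq X\subseteq U\cup Y$. Since $p\in X\setminus Y$, we get $p\in U$. Hence $p'\in U\cap Y\subseteq X$, that is, $p'\leq p$, a contradiction.

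(3$'$)$\Rightarrow$(3): The lattice $\mathcal J(P)$ is the product of the lattices $\mathcal J(C)$ over the components $C$ of $P$, and $\mathcal J(C)$ is a chain when $C$ is.

(3)$\Rightarrow$(1): We argue as in \cite{CX26a}. Distances in a product of chains are sums of distances in the factors, so intervals are products of intervals. Therefore $\Sigma_L$ is a tensor product of algebras $\Sigma_{A_n}$. By Lemma~\ref{lem:antipode} and Example~\ref{eg:path}, each factor has an injective coresolution $0\to\Sigma_{A_n}\to E^0\to E^1\to0$ with $\pdim E^k\leq k$. The tensor product of these is a finite injective coresolution of $\Sigma_L$ whose $k$-th term has projective dimension at most $k$. The minimal injective coresolution is a direct summand of it, so $\Sigma_L$ is Auslander--Gorenstein.
\end{proof}

\begin{thebibliography}{CPST12}

\bibitem[AI24]{AI24}
Y.~Asao and S.~O. Ivanov, \emph{Magnitude homology is a derived functor}, arXiv:2402.14466, 2024.

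\bibitem[ARS95]{ARS95}
M.~Auslander, I.~Reiten, and S.~O. Smal{\o}, \emph{Representation theory of Artin algebras}, Camb. Stud. Adv. Math. 36, Cambridge Univ. Press, 1995.

\bibitem[BR87]{BR87}
M.~C.~R. Butler and C.~M. Ringel, \emph{Auslander--Reiten sequences with few middle terms and applications to string algebras}, Comm. Algebra \textbf{15} (1987), 145--179.

\bibitem[CPST12]{CPST12}
M.~Chudnovsky, I.~Penev, A.~Scott, and N.~Trotignon, \emph{Excluding induced subdivisions of the bull and related graphs}, J. Graph Theory \textbf{71} (2012), 49--68; arXiv:1309.1312.

\bibitem[CX26a]{CX26a}
A.~Chan and B.~Xing, \emph{On representation-theoretic and homological properties of distance algebras of finite graphs}, arXiv:2611.22478, 2026.

\bibitem[CX26b]{CX26b}
A.~Chan and B.~Xing, \emph{Distance algebras of finite distributive lattices are Gorenstein}, arXiv:2611.22513, 2026.

\bibitem[DKR67]{DKR67}
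Yu.~A. Drozd, V.~V. Kirichenko, and A.~V. Roiter, \emph{On hereditary and Bass orders}, Math. USSR-Izv. \textbf{1} (1967), 1357--1375.

\bibitem[Gr\"a03]{Gra03}
G.~Gr\"atzer, \emph{General lattice theory}, 2nd ed., Birkh\"auser, 2003.

\bibitem[GS16]{GS16}
E.~L. Green and S.~Schroll, \emph{Multiserial and special multiserial algebras and their representations}, Adv. Math. \textbf{302} (2016), 1111--1136.

\bibitem[IL26]{IL26}
O.~Iyama and J.~Liu, \emph{Triangle equivalences between Gorenstein tiled orders and incidence algebras of posets}, arXiv:2602.01878, 2026.

\bibitem[IM22]{IM22}
O.~Iyama and R.~Marczinzik, \emph{Distributive lattices and Auslander regular algebras}, Adv. Math. \textbf{398} (2022), 108233.

\bibitem[Lei19]{Lei19}
T.~Leinster, \emph{The magnitude of a graph}, Math. Proc. Cambridge Philos. Soc. \textbf{166} (2019), 247--264.

\bibitem[Ola88]{Ola88}
S.~Olariu, \emph{Paw-free graphs}, Inform. Process. Lett. \textbf{28} (1988), 53--54.

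\bibitem[SW83]{SW83}
A.~Skowro\'nski and J.~Waschb\"usch, \emph{Representation-finite biserial algebras}, J. Reine Angew. Math. \textbf{345} (1983), 172--181.

\bibitem[Tay66]{Tay66}
D.~K. Taylor, \emph{Ideals generated by monomials in an $R$-sequence}, Ph.D. thesis, University of Chicago, 1966.

\bibitem[Wil83]{Wil83}
G.~V. Wilson, \emph{The Cartan map on categories of graded modules}, J. Algebra \textbf{85} (1983), 390--398.

\end{thebibliography}

\end{document}
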